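\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title{The union of independent WUSFs on any transient graph\\ of bounded degree is transient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on every transient graph of bounded degree, all components of the union of a wired uniform spanning forest (WUSF) and an $\eps$-percolation on an independent WUSF are transient. The expected resistance to infinity is at most $O(1/\eps)$ times that of the ambient graph, and this order is optimal. This proves a conjecture of Archer, Nachmias, Shalev and Tang without its transitivity assumption. On transitive graphs the first forest may be replaced by any everywhere percolating subgraph. On $\ZZ^d$ we also prove Gaussian heat kernel bounds and a quenched invariance principle for the union, answering two questions of the same authors.
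\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph. Exhaust $V$ by finite sets $V_n$, and let $G_n^*$ be the multigraph obtained by identifying $V\setminus V_n$ to one vertex. The uniform spanning trees (USTs) of $G_n^*$ converge in law to the \textit{wired uniform spanning forest} (WUSF) of $G$; see \cite{Pem,BLPS,LP}. We write $\cF$ and $\cF'$ for two independent samples, and $\cF_\eps$ for the result of keeping each edge of $\cF$ independently with probability $\eps\in(0,1]$. Subgraphs are identified with their edge sets. For a subgraph $H$, let $R_H(x)\in(0,\infty]$ be the effective resistance in $H$ from $x$ to infinity. It is finite exactly when the component of $x$ in $H$ is transient.

The trees of $\cF$ are always recurrent, by a theorem of Morris \cite{Morris}. Archer, Nachmias, Shalev and Tang \cite{ANST} showed that on $\ZZ^d$ this property is fragile. Call a subgraph $\Lambda$ \textbf{everywhere percolating} if all components of $(V,\Lambda)$ are infinite. Their main theorem states that for $d\ge3$ and any such $\Lambda\subseteq\ZZ^d$, the graph $\Lambda\cup\cF_\eps$ is almost surely connected and transient. They conjectured that the components of $\cF'\cup\cF_\eps$ are transient on every transient transitive graph \cite[Conjecture 1.3]{ANST}. We prove this with no symmetry assumption.

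\begin{theorem}\label{thm:main}
Let $G$ be a transient graph with degrees at most $D$. Then for every $\eps\in(0,1]$ and every vertex $x$,
\[
\EE\big[R_{\cF'\cup\cF_\eps}(x)\big]\le \frac{8D^2}{\eps}\,R_G(x).
\]
In particular, almost surely every component of $\cF'\cup\cF_\eps$ is transient.
\end{theorem}

\begin{corollary}\label{cor:main}
A graph of bounded degree is transient if and only if the union of two independent WUSFs on it almost surely has only transient components.
\end{corollary}

The order $1/\eps$ in Theorem \ref{thm:main} cannot be improved, the corollary fails for unbounded degrees, and in this generality $\cF'$ cannot be replaced by an arbitrary everywhere percolating subgraph; see Section \ref{sec:examples}. Our second result shows that this replacement is possible under an isoperimetric assumption which all transient transitive graphs satisfy. Write $\partial W$ for the set of edges of $G$ with exactly one endpoint in $W$, and
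\[
\Phi(n)=\min\{|\partial W|: W\subset V,\ n\le |W|<\infty\}.
\]

\begin{theorem}\label{thm:iso}
Let $G$ have bounded degree, let $\Lambda\subseteq G$ be everywhere percolating, let $\eps\in(0,1]$ and put $Y=\Lambda\cup\cF_\eps$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\Phi(n)\ge(\log n)^\beta$ for some $\beta>1$ and all large $n$. There is $c=c(G,\eps)>0$ such that almost surely, for every vertex $o$, all sufficiently large finite connected sets $W\ni o$ satisfy $|Y\cap\partial W|\ge c\,\Phi(|W|)$.
\item If $\sum_n\Phi(n)^{-2}<\infty$, and in particular if $G$ is transitive and transient, then almost surely every component of $Y$ is transient.
\item If $G$ is transitive with polynomial growth of degree at least $2$, then $Y$ is almost surely connected.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) contain the main theorem of \cite{ANST}. Since $\cF_\eps$ is contained in an $\eps$-Bernoulli percolation, part (iii) also settles the polynomial growth case of a question of Benjamini and Tassion \cite[Question 3]{BT}.

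On $\ZZ^d$ we can say much more. Let $(X_n)$ be simple random walk on $Y$, let $p_n(x,y)$ be its transition probabilities, and let $|\cdot|$ be the supremum norm.

\begin{theorem}\label{thm:Zd}
Let $d\ge2$, let $\Lambda\subseteq\ZZ^d$ be everywhere percolating, let $\eps\in(0,1]$ and put $Y=\Lambda\cup\cF_\eps$.
\begin{enumerate}[label=(\roman*)]
\item There are $c,C\in(0,\infty)$, depending only on $d$ and $\eps$, such that almost surely, for all large $n$ and all $|x|\le n$,
\begin{align*}
p_n(x,y)&\le Cn^{-d/2}e^{-c|x-y|^2/n}&&\text{for all }y,\\
p_n(x,y)+p_{n+1}(x,y)&\ge c\,n^{-d/2}e^{-C|x-y|^2/n}&&\text{if }|x-y|\le cn^{2/3}.
\end{align*}
In particular, $Y$ has spectral dimension $d$.
\item Suppose that $\Lambda$ is random, independent of $\cF_\eps$, and stationary and ergodic under translations. Then for almost every $Y$, the process $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\ge0}$ started from $0$ converges in law to a Brownian motion with a deterministic nondegenerate covariance matrix. For $\Lambda=\cF'$ this matrix is a multiple of the identity.
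\end{enumerate}
\end{theorem}

Taking $\Lambda=\cF'$ answers both parts of \cite[Question 1.4]{ANST} affirmatively.

The effect of adding Bernoulli percolation to an everywhere percolating subgraph was studied by Benjamini, H\"aggstr\"om and Schramm \cite{BHS} on $\ZZ^2$ and by Benjamini and Tassion \cite{BT} on $\ZZ^d$. Apart from $\ZZ^d$, the conjecture above was verified in \cite{ANST} for unimodular nonamenable transitive graphs. It was also observed there, using \cite{Hut}, that on any transient transitive graph a union of sufficiently many WUSFs has transient components. For Bernoulli percolation on transitive graphs, the analogous transience statement was recently proved by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}, and the analogue of Theorem \ref{thm:iso}(i) by Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven \cite{DLRSV}. Those results concern $p>p_c$. We do not use them, as the percolations that we add are subcritical.

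We do not know whether the isoperimetric assumption in Theorem \ref{thm:iso}(ii) can be replaced by a purely electrical one.

\begin{question}
Suppose that $G$ has bounded degree and $\sup_xR_G(x)<\infty$. Are the components of $\Lambda\cup\cF_\eps$ almost surely transient for every everywhere percolating $\Lambda$?
\end{question}

\subsection{Comparison with Bernoulli percolation}

Write $\omega_p$ for Bernoulli bond percolation with parameter $p$. If $G$ has a cycle then $\cF_\eps$ does not dominate $\omega_p$ for any $p>0$, and \cite{ANST} works with a ``box percolation'' on $\ZZ^d$ instead. We show that, as far as connections and resistances are concerned, $\cF_\eps$ does dominate Bernoulli percolation.

\begin{theorem}\label{thm:comp}
Let $G$ have degrees at most $D$ and let $\eps\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item For $p=\eps/D$, one can couple $\cF_\eps$ and $\omega_p$ so that $\omega_p\cap\cF_\eps$ and $\omega_p$ partition $V$ into the same components.
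\item For $p=\eps/(4D^2)$, every subgraph $\Lambda$ and every vertex $x$, we have
$\EE[R_{\Lambda\cup\cF_\eps}(x)]\le 2\,\EE[R_{\Lambda\cup\omega_p}(x)]$.
\end{enumerate}
\end{theorem}

\subsection{Organization}
Section \ref{sec:main} derives Theorem \ref{thm:main} from Theorem \ref{thm:comp}, which is proved in Section \ref{sec:comp}. Theorems \ref{thm:iso} and \ref{thm:Zd} are proved in Sections \ref{sec:iso} and \ref{sec:Zd}, which are independent of each other. Section \ref{sec:examples} contains the three examples mentioned above. Standard facts on electrical networks and spanning trees can be found in \cite{LP}.

\section{Proof of Theorem \ref{thm:main} given Theorem \ref{thm:comp}}\label{sec:main}

The union of a UST and a Bernoulli percolation is a Bernoulli percolation biased by its number of spanning trees. This bias cancels the denominator in Kirchhoff's formula for the resistance, which gives an exact identity. The same cancellation underlies the inverse moment formulas for \textit{volume sampling} in linear regression; see Derezi\'nski and Warmuth \cite{DW} and Derezi\'nski, Warmuth and Hsu \cite{DWH}.

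\begin{lemma}\label{lem:identity}
Let $H$ be a finite connected multigraph, let $x\ne y$ be vertices and let $p\in(0,1]$. Let $T$ be a UST of $H$, and let $S$ be uniform among the spanning forests of $H$ with exactly two components, one containing $x$ and the other $y$. If $\omega_p$ is independent of $T$ and $S$, then
\[
\EE\big[R_{T\cup\omega_p}(x\lr y)\big]=\frac{R_H(x\lr y)}{p}\;\PP(S\cup\omega_p\text{ is connected}).
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of vertices. For a set of edges $A$, let $\tau(A)$ be the number of spanning trees contained in $A$, and $\tau'(A)$ the number of two-component forests as above contained in $A$. If $A$ is connected, then $R_A(x\lr y)=\tau'(A)/\tau(A)$ by Kirchhoff's formula. Summing over the value of $T$ gives
\[
\PP(T\cup\omega_p=A)=\frac{\tau(A)}{\tau(H)}\,p^{|A|-(N-1)}(1-p)^{|H\setminus A|}
=\frac{\tau(A)\,\PP(\omega_p=A)}{p^{N-1}\tau(H)}.
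\]
Hence
\[
\EE\big[R_{T\cup\omega_p}(x\lr y)\big]=\frac{\EE\big[\tau'(\omega_p)\mathbf 1\{\omega_p\text{ is connected}\}\big]}{p^{N-1}\tau(H)}.
\]
Each forest $s$ counted by $\tau'(H)$ has $N-2$ edges, so it contributes $p^{N-2}\,\PP(s\cup\omega_p\text{ is connected})$ to the numerator. Summing over $s$ and using $\tau'(H)/\tau(H)=R_H(x\lr y)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_n$ be a UST of $G_n^*$, and let $\omega_p$ be independent of $T_n$ and $\cF'$. If $x\in V_m$ and $n\ge m$, then Rayleigh monotonicity and Lemma \ref{lem:identity} give
\[
\EE\big[R_{T_n\cup\omega_p}(x\lr V_m^c)\big]\le\EE\big[R_{T_n\cup\omega_p}(x\lr V_n^c)\big]\le \frac{R_G(x\lr V_n^c)}{p}\le\frac{R_G(x)}{p}.
\]
The resistance on the left is a nonnegative function of the finitely many edges touching $V_m$. Letting $n\to\infty$ and using Fatou's lemma, we may replace $T_n$ by $\cF'$ in it. Monotone convergence as $m\to\infty$ then yields
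\[
\EE\big[R_{\cF'\cup\omega_p}(x)\big]\le R_G(x)/p .
\]
Now take $p=\eps/(4D^2)$ and apply Theorem \ref{thm:comp}(ii) conditionally on $\cF'$, with $\Lambda=\cF'$.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

We explore the percolation clusters one at a time, and test an edge only when it leads to a new vertex. As in \cite[Claim 2.1]{ANST}, the new vertex gives a lower bound on the conditional probability that the edge lies in the tree. Here the edges to be tested are chosen adaptively.

\begin{claim}\label{cl:explore}
Let $H$ be a finite connected multigraph in which all vertices, except possibly one vertex $w$, have degree at most $D$. Let $T_\eps$ be an $\eps$-percolation on a UST $T$ of $H$, and let $p=\eps/D$. Then $T_\eps$ and $\omega_p$ can be coupled so that $\omega_p\cap T_\eps$ and $\omega_p$ have the same components.
\end{claim}

\begin{proof}
Fix orderings of the vertices and of the edges. Let $(U_e)$ be independent uniform variables on $[0,1]$, independent of $T$, and realize $T_\eps$ as $\{e\in T:U_e\le\eps\}$. We maintain a set $Z$ of reached vertices, initially $\{w\}$, and repeat the following until all vertices are reached.
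\begin{itemize}
\item If some untested edge joins $Z$ to its complement, take the first such edge $e$, and let $v\notin Z$ be its outer endpoint. Let $r_e$ be the conditional probability that $e\in T$ given the outcomes of the previous tests, and put $a_e=p/r_e$. The test of $e$ \textit{succeeds} if $e\in T$ and $U_e\le a_e$, and in that case we add $v$ to $Z$. We record only whether the test succeeded.
\item Otherwise, we begin a new \textit{phase} by adding the first unreached vertex to $Z$.
\end{itemize}

We check by induction that $r_e\ge 1/D$, so that $a_e\le\eps$. Fix a history of positive probability, with successful edges $A$ and failed edges $B$. Given this history, the probability that $T=t$ is proportional to
\[
\mathbf 1\{A\subseteq t\}\prod_{g\in B\cap t}(1-a_g).
\]
Thus $T\setminus A$ is the weighted spanning tree of the network $H/A$ in which each $g\in B$ has conductance $1-a_g\in[0,1]$ and the other edges have conductance $1$. By Kirchhoff's formula, $r_e$ is the effective resistance between the endpoints of $e$ in this network. All edges of $A$ have both endpoints in $Z$, so $v$ has not been merged with another vertex. Also $v\ne w$. The total conductance at $v$ is therefore at most $D$, and $r_e\ge1/D$ follows.

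Since $U_e$ is independent of $T$ and the history, each test succeeds with conditional probability $r_ea_e=p$. Declare a tested edge open if its test succeeded, and declare each untested edge open with probability $p$ using fresh independent randomness. No edge is tested twice, so the open edges form a Bernoulli percolation $\omega_p$.

The successful edges lie in $\omega_p\cap T_\eps$. When a phase ends, all edges leaving $Z$ have been tested and have failed. Hence the vertices reached in any one phase are connected by successful edges, and no open edge joins two different phases. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(i)]
Apply Claim \ref{cl:explore} to $G_n^*$, with $w$ the wired vertex, and take a subsequential weak limit of the couplings. The limit is a coupling of $\cF_\eps$ and $\omega_p$. Let $K$ be a finite connected subgraph of $G$. The event that $K$ is a component of $\omega_p$ whose vertices are not all connected by $K\cap\cF_\eps$ depends on finitely many edges. Its analogue in $G_n^*$ has probability zero for large $n$, so it has probability zero in the limit. Finally, all components of $\omega_p$ are finite, because $p(D-1)<1$.
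\end{proof}

Under this coupling an edge of $\omega_p$ may be replaced by a long path of the forest, so the resistances cannot be compared configuration by configuration. We get around this by thinning the forest once more and averaging over the thinning.

\begin{proof}[Proof of Theorem \ref{thm:comp}(ii)]
For a subgraph $H$ and a function $f$ on $V$, put
\[
\cE_H(f)=\sum_{\{u,v\}\in H}(f(u)-f(v))^2 .
\]
By Dirichlet's principle, $\Capa_H(x):=1/R_H(x)$ is the infimum of $\cE_H(f)$ over the countable family of finitely supported rational-valued $f$ with $f(x)=1$.

Let $\delta=1/(4D)$, write $\eta=\cF_\eps$, and let $\eta'$ be a $\delta$-percolation on $\eta$. Then $\eta'$ has the law of $\cF_{\eps\delta}$, and $p=\eps\delta/D$. Sample $\omega_p$ given $\eta'$ according to the coupling of part (i), so that the endpoints of every edge of $\omega_p$ are connected in $\eta'$.

Since $\eta$ is a forest, the endpoints of an edge $e$ are joined by at most one path $\gamma_e$ in $\eta$. The event $e\in\omega_p$ requires that $\gamma_e$ exists and is contained in $\eta'$. Therefore
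\[
\PP(e\in\omega_p\mid\eta)\le\delta^{|\gamma_e|}\,\mathbf 1\{\gamma_e\text{ exists}\}.
\]
By Cauchy--Schwarz, $\cE_{\{e\}}(f)\le|\gamma_e|\,\cE_{\gamma_e}(f)$. Distinct edges $e$ give distinct paths, and an edge lies on at most $\ell D^{\ell-1}$ paths of length $\ell$. Hence
\[
\EE\big[\cE_{\omega_p}(f)\mid\eta\big]\le\cE_\eta(f)\sum_{\ell\ge1}\ell^2\delta^\ell D^{\ell-1}=\frac{20}{27D}\,\cE_\eta(f)\le\cE_\eta(f).
\]
So almost surely, for every $f$ in the family above,
\[
\EE\big[\Capa_{\Lambda\cup\omega_p}(x)\mid\eta\big]\le\cE_\Lambda(f)+\cE_\eta(f)\le2\,\cE_{\Lambda\cup\eta}(f).
\]
Taking the infimum over $f$ and applying Jensen's inequality, we obtain
\[
R_{\Lambda\cup\eta}(x)\le\frac{2}{\EE[\Capa_{\Lambda\cup\omega_p}(x)\mid\eta]}\le2\,\EE\big[R_{\Lambda\cup\omega_p}(x)\mid\eta\big].
\]
It remains to take expectations.
\end{proof}

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

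Let $D$ bound the degrees. A \textit{minimal cutset from $o$} is a finite set of edges that separates $o$ from infinity and is minimal for inclusion. Such a set equals $\partial W$, where $W\ni o$ is finite and connected and all components of $G\setminus W$ are infinite. The main step is to show that very few minimal cutsets nearly avoid $\Lambda$.

\begin{lemma}\label{lem:count}
Let $G$ satisfy the assumption of Theorem \ref{thm:iso}(i). For every $\gamma>0$ there is $\kappa=\kappa(G,\gamma)>0$ such that the following holds. For every everywhere percolating $\Lambda$, every vertex $o$ and every $b\ge1$, there are at most $e^{\gamma b}$ minimal cutsets $\Pi$ from $o$ with $|\Pi|=b$ and $|\Pi\cap\Lambda|\le\kappa b$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:iso} assuming Lemma \ref{lem:count}}

\textit{Part (i).} By the transfer current theorem \cite{BLPS}, $\cF$ is a determinantal process whose kernel is an orthogonal projection. Let $\Pi$ be a set of $b$ edges, and let $\lambda_1,\dots,\lambda_b\in[0,1]$ be the eigenvalues of the kernel restricted to $\Pi$. Then $\EE[z^{|\Pi\cap\cF_\eps|}]=\prod_i(1+(z-1)\eps\lambda_i)$, so $|\Pi\cap\cF_\eps|$ is distributed as a sum of independent Bernoulli variables. Its mean is at least $\eps b/D$ by Kirchhoff's formula. Chernoff's bound gives
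\[
\PP\Big(|\Pi\cap\cF_\eps|\le\frac{\eps b}{2D}\Big)\le e^{-\eps b/(8D)}.
\]
Apply Lemma \ref{lem:count} with $\gamma=\eps/(16D)$ and put $c=\min\{\kappa,\eps/(2D)\}$. By a union bound, the probability that some minimal cutset from $o$ of size $b$ has at most $cb$ edges in $Y$ is at most $e^{-\eps b/(16D)}$. By Borel--Cantelli, almost surely $|\Pi\cap Y|\ge c|\Pi|$ for all sufficiently large minimal cutsets $\Pi$ from $o$.

If $W\ni o$ is finite and connected, then $\partial W$ contains a minimal cutset $\Pi=\partial W'$ from $o$, and $W'\supseteq W$. Hence $|\Pi|\ge\Phi(|W|)$. As $\Phi(n)\to\infty$, part (i) follows.

For the other two parts we recall some standard facts about transitive graphs; see \cite{LP,LMS}. By the theorems of Gromov and Trofimov, the volume of a ball of radius $r$ is either comparable to $r^d$ for an integer $d$, or grows faster than every polynomial. If it is at least a constant times $r^d$, then $\Phi(n)$ is at least a constant times $n^{(d-1)/d}$. Polynomial growth of degree $d\le 2$ implies recurrence, and polynomial growth of degree $d\ge2$ implies that the graph has one end.

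\textit{Part (ii).} By these facts, a transient transitive graph has $\Phi(n)\ge c'n^{2/3}$, and so $\sum_n\Phi(n)^{-2}<\infty$. In general, convergence of this sum and monotonicity of $\Phi$ give $\Phi(n)\ge c'\sqrt n$, so part (i) applies. Thomassen's criterion \cite{Tho} (see also \cite{LMS}) states that an infinite connected graph of bounded degree is transient if all large finite connected sets $W$ containing a fixed vertex have at least $\psi(|W|)$ boundary edges, where $\psi$ is nondecreasing and $\sum_n\psi(n)^{-2}<\infty$. Each component of $Y$ is infinite and satisfies this with $\psi=c\Phi$.

\textit{Part (iii).} Let $d\ge2$ be the degree of growth, let $q=\eps/(2D)$ and put $Y'=\Lambda\cup\cF_q$. Let $v_o(r)$ be the number of vertices in the ball of radius $r$ around $o$ in $Y'$. Applying part (i) to these balls gives $v_o(r+1)\ge v_o(r)+c_1v_o(r)^{(d-1)/d}$ for all large $r$. Hence $\liminf_r v_o(r)/r^d\ge c_2$, with $c_2>0$ independent of $o$. Balls around finitely many vertices in distinct components of $Y'$ are disjoint and lie in a ball of $G$ of radius $r+O(1)$. It follows that $Y'$ has finitely many components.

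These components are infinite and $G$ has one end, so each of the finitely many nontrivial unions of components has infinite boundary. An independent $\omega_q$ meets all these boundaries almost surely, so $Y'\cup\omega_q$ is connected. Since $\cF_q\cup\omega_q$ is stochastically dominated by $\omega_{2q}$, the graph $\Lambda\cup\omega_{\eps/D}$ is almost surely connected. By Theorem \ref{thm:comp}(i), so is $Y$. \qed

\subsection{Proof of Lemma \ref{lem:count}}

We construct a random cutset that equals each admissible $\Pi$ with probability at least $e^{-\gamma b}$. This way of counting goes back to Karger's contraction algorithm \cite{Kar}; see \cite{EST,HST} for related arguments in percolation. A version that contracts a uniform boundary edge of the smallest block is used in \cite[Appendix C]{Carpet} to obtain a bound of the form $e^{Cb}$. To make the exponent arbitrarily small, we bias the early steps towards $\Lambda$.

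It suffices to bound the size of any finite family of cutsets $\Pi=\partial W_\Pi$ as in the lemma. Choose a finite set containing all the $W_\Pi$, and identify its complement to one vertex $w$. In the resulting finite multigraph, both $W_\Pi\ni o$ and its complement, which contains $w$, are connected.

Fix an integer $J\ge1$ and $\theta\in(0,1/2]$. Start with the partition of the vertices into singleton \textit{blocks}. A block is \textit{free} if it contains neither $o$ nor $w$. A free block $K$ has \textit{level} $j$ if $2^j\le|K|<2^{j+1}$. It is a finite subset of $V$, so $|\partial K|\ge\Phi(2^j)$, and $\partial K\cap\Lambda\neq\emptyset$ because $\Lambda$ is everywhere percolating. While free blocks exist, select a smallest one $K$, breaking ties by a fixed rule, and choose an edge of $\partial K$ as follows.
\begin{itemize}
\item If $K$ has level less than $J$, then with probability $1-\theta$ choose the first edge of $\partial K\cap\Lambda$ in a fixed ordering, and otherwise choose a uniform edge of $\partial K$.
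\item If $K$ has level at least $J$, choose a uniform edge of $\partial K$.
\end{itemize}
Merge $K$ with the block at the other end of this edge. At the end two blocks remain, and we output the edges between them.

After merging, a selected block either ceases to be free or at least doubles in size. So each vertex belongs to at most one selected block of each level, and
\begin{equation}\label{eq:two}
\text{each edge lies in the boundary of at most two selected blocks of each level.}
\end{equation}

Fix $\Pi$ in the family. As long as no edge of $\Pi$ has been chosen, every block lies on one side of $\Pi$. If this persists to the end, the output is $\Pi$. Consider a step of such a run, with selected block $K$ of level $j$. Put $m=|\partial K|$ and $a=|\partial K\cap\Pi|$, and let $s$ be the conditional probability that this step avoids $\Pi$. The block $K$ is a proper subset of its side, which is connected, so $a\le m-1$ and $s>0$. If $a=0$ then $s=1$. If $a\ge1$ there are three cases.
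\begin{enumerate}
\item If $j<J$ and $\partial K\cap\Pi\cap\Lambda=\emptyset$, then $s\ge1-\theta\ge e^{-2\theta}$. By \eqref{eq:two} there are at most $2Jb$ such steps.
\item If $j<J$ and $\partial K\cap\Pi\cap\Lambda\ne\emptyset$, then $s\ge\theta/m\ge\theta/(D2^J)$. By \eqref{eq:two} there are at most $2J\kappa b$ such steps.
\item If $j\ge J$, then $s=1-a/m$. Let $h(t)=(\log t)/(t-1)$, with $h(1)=1$; this function is decreasing. Convexity of $a\mapsto-\log(1-a/m)$ on $[0,m-1]$ gives $-\log s\le a\,h(m)\le a\,h(\Phi(2^j))$. By \eqref{eq:two}, the values of $a$ at level $j$ sum to at most $2b$.
\end{enumerate}
Thus along every complete run avoiding $\Pi$, the successive values $s_1,s_2,\dots$ of $s$ satisfy
\[
-\log\prod_is_i\le b\Big(4J\theta+2J\kappa\log\frac{D2^J}{\theta}+2\sum_{j\ge J}h(\Phi(2^j))\Big).
\]
The series converges because $\beta>1$. Choosing first $J$, then $\theta$, and then $\kappa$, we make the right side at most $\gamma b$.

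Let $\PP^*$ be the law of the process in which each step is conditioned to avoid $\Pi$. The probability of a run avoiding $\Pi$ equals its $\PP^*$-probability times $\prod_is_i$. Summing over such runs shows that the output is $\Pi$ with probability at least $e^{-\gamma b}$. These events are disjoint for distinct $\Pi$, and the lemma follows. \qed

\section{Proof of Theorem \ref{thm:Zd}}\label{sec:Zd}

In this section constants depend only on $d$ and $\eps$ unless indicated otherwise. Let $B_r^x=\{y\in\ZZ^d:|y-x|\le r\}$ and $B_r=B_r^0$. Write $d_Y$ for the graph distance in $Y$ and $B_Y(x,r)$ for its balls. For a set of vertices $A$, let $Y[A]$ be the set of edges of $Y$ with both endpoints in $A$. Put $\alpha=1/(6(d+2))$. Both parts of the theorem follow from the next lemma.

\begin{lemma}\label{lem:poincare}
There is a constant $K\ge1$ such that for every everywhere percolating $\Lambda$, almost surely the following holds for all large $R$. For all $x\in B_{R^2/2}$ and all integers $r\in[R^\alpha,2R]$,
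\begin{gather}
B_r^x\subseteq B_Y(x,Kr),\label{eq:dist}\\
\min_{a\in\mathbb R}\sum_{z\in B_r^x}(f(z)-a)^2\le Kr^2\,\cE_{Y[B_{2r}^x]}(f)\qquad\text{for all }f:\ZZ^d\to\mathbb R.\label{eq:poincare}
\end{gather}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:Zd} assuming Lemma \ref{lem:poincare}}

\textit{Part (i).} We use a theorem of Barlow \cite[Theorem 5.7(a)]{Bar} and Barlow and Hambly \cite[Theorem 2.2]{BH}, in the form recorded in \cite[Section 1.1]{Sap}. Let $Y$ be an infinite connected subgraph of $\ZZ^d$. Given constants $C_V,C_P,C_W$, call $B_Y(y,r)$ \textit{good} if it has at least $C_Vr^d$ vertices and
\[
\min_a\sum_{z\in B_Y(y,r)}(f(z)-a)^2\le C_Pr^2\,\cE_{Y[B_Y(y,C_Wr)]}(f)\qquad\text{for all }f.
\]
Suppose that for every $R\ge R_0$, all balls $B_Y(y,r)\subseteq B_Y(x,R)$ with $R^{1/(3(d+2))}\le r\le R$ are good. The theorem states that then, for $n\ge R_0^{3/2}$,
\[
p_n(x,y)\le Cn^{-d/2}e^{-c\,d_Y(x,y)^2/n},\qquad p_n(x,y)+p_{n+1}(x,y)\ge cn^{-d/2}e^{-C\,d_Y(x,y)^2/n},
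\]
the first bound for all $y$ and the second when $d_Y(x,y)\le n^{2/3}$. Here $c$ and $C$ depend only on $d,C_V,C_P,C_W$.

Our graph $Y$ is connected by \eqref{eq:dist}. Let $R$ be large, $x\in B_{R^2/4}$, $y\in B_Y(x,R)$ and $R^{2\alpha}\le r\le R$. By \eqref{eq:dist},
\[
B^y_{\lfloor r/K\rfloor}\subseteq B_Y(y,r)\subseteq B_r^y\qquad\text{and}\qquad B_{2r}^y\subseteq B_Y(y,2Kr).
\]
Together with \eqref{eq:poincare}, this shows that $B_Y(y,r)$ is good, with deterministic constants. So the theorem applies at every $x$ with $R_0=\max\{R_*,2|x|^{1/2}\}$, where $R_*$ is almost surely finite and does not depend on $x$. For large $n$ we have $n\ge R_0^{3/2}$ for all $|x|\le n$. The upper bound follows since $d_Y(x,y)\ge|x-y|$. The lower bound follows since \eqref{eq:dist} with $R=n$ gives $d_Y(x,y)\le K\max\{|x-y|,\lceil n^\alpha\rceil\}$ whenever $|x-y|\le n$.

\textit{Part (ii).} The WUSF is tail trivial \cite{BLPS}, so $\cF_\eps$ is mixing under translations. Hence $Y$ is a stationary, ergodic, connected spanning subgraph of $\ZZ^d$. Let $\sigma_x$ be the shift taking $x$ to $0$. For any such graph, the standard corrector construction (see \cite{BB,Bis}) gives a function $\chi=\chi(Y,\cdot):\ZZ^d\to\mathbb R^d$ with the following properties.
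\begin{enumerate}[label=(\alph*)]
\item We have $\chi(Y,x+y)-\chi(Y,x)=\chi(\sigma_xY,y)$, and $\Psi(x)=x+\chi(x)$ is harmonic on $Y$.
\item There are bounded measurable functions $\varphi_j$ such that
\[
\delta_j:=\EE\sum_{z:\{0,z\}\in Y}\big|\chi(z)-\varphi_j(\sigma_zY)+\varphi_j(Y)\big|^2\longrightarrow0 .
\]
\item For almost every $Y$, the process $n^{-1/2}\Psi(X_{\lfloor nt\rfloor})$ converges in law to a Brownian motion whose covariance matrix $\Sigma$ is given by
$v\cdot\Sigma v=\EE\big[\sum_{z:\{0,z\}\in Y}(v\cdot\Psi(z))^2\big]/\EE[\deg_Y(0)]$.
\end{enumerate}
Here $\chi$ is the orthogonal projection of $z\mapsto-z$ onto the closure of the gradients appearing in (b). Property (c) is the martingale invariance principle combined with ergodicity of the environment seen from the walk. What has to be proved is that almost surely
\begin{equation}\label{eq:sublinear}
\max_{x\in B_n}|\chi(x)|=o(n).
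\end{equation}
As in Biskup and Prescott \cite{BP}, we first prove an averaged bound and then use the heat kernel.

Put $u_j(x)=\chi(x)-\varphi_j(\sigma_xY)$. By (a), (b) and the ergodic theorem, each coordinate $u$ of $u_j$ satisfies $\limsup_n n^{-d}\cE_{Y[B_{2n}]}(u)\le C\delta_j$. Apply \eqref{eq:poincare} with $r=R=n$, use that $\varphi_j$ is bounded, and let $j\to\infty$. Writing $a_n$ for the average of $\chi$ over $B_n$, we get
\[
n^{-d}\sum_{x\in B_n}|\chi(x)-a_n|^2=o(n^2).
\]
Hence $|a_{2n}-a_n|=o(n)$, and summing over dyadic scales gives $|a_{2^k}|=o(2^k)$. It follows that
\begin{equation}\label{eq:average}
\sum_{x\in B_n}|\chi(x)|=o(n^{d+1}).
\end{equation}
Fix $\delta\in(0,1)$ and let $t=\lceil\delta^2n^2\rceil$. Since $\Psi$ is harmonic, $\chi(x)=\sum_yp_t(x,y)(y-x+\chi(y))$. For large $n$, the upper bound of part (i) applies at time $t$ to all $x\in B_n$. Grouping the $y$ with $kn\le|y-x|<(k+1)n$, we obtain
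\[
\max_{x\in B_n}|\chi(x)|\le C\sqrt t+Ct^{-d/2}\sum_{k\ge0}e^{-ck^2}\sum_{y\in B_{(k+2)n}}|\chi(y)|\le C\delta n+o(n),
\]
where we used \eqref{eq:average}. Letting $\delta\to0$ proves \eqref{eq:sublinear}.

By \eqref{eq:sublinear}, for every $\delta>0$ there is a finite $C(\delta,Y)$ with $|\chi(x)|\le\delta|\Psi(x)|+C(\delta,Y)$ for all $x$. With (c), this shows that for almost every $Y$ we have $n^{-1/2}\max_{k\le n}|\chi(X_k)|\to0$ in probability. So $X$ has the same scaling limit as $\Psi(X)$.

If $v\cdot\Sigma v=0$, then $v\cdot\Psi$ is constant on the connected graph $Y$, and \eqref{eq:sublinear} forces $v=0$. Finally, when $\Lambda=\cF'$, the law of $Y$ is invariant under permutations and reflections of the coordinates, so $\Sigma$ is a multiple of the identity. \qed

\subsection{Proof of Lemma \ref{lem:poincare}}

Let $p=\eps/(2d)$ and couple $\omega_p$ with $\cF_\eps$ as in Theorem \ref{thm:comp}(i). For $z\in\ZZ^d$, let $\rho(z)$ be the least integer $r\ge1$ such that
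\begin{itemize}
\item any two vertices of $B_r^z$ are connected by $\Lambda\cup\omega_p$ inside $B_{2r}^z$, and
\item every component of $\omega_p$ meeting $B_{2r}^z$ is contained in $B_{3r}^z$.
\end{itemize}
Benjamini and Tassion \cite[Lemma 1.1]{BT} proved that the first condition fails with probability at most $Ce^{-c\sqrt r}$, uniformly in $\Lambda$ and $z$. The second fails with exponentially small probability, by counting paths, since $(2d-1)p<1$. Thus
\begin{equation}\label{eq:tail}
\PP(\rho(z)>r)\le Ce^{-c\sqrt r}.
\end{equation}
Each edge of $\omega_p$ can be replaced by a path of $\cF_\eps$ within its component. Therefore
\begin{equation}\label{eq:path}
\text{$z$ is joined to each lattice neighbour by a path in $Y[B^z_{3\rho(z)}]$ of length at most $(7\rho(z))^d$.}
\end{equation}
Put $s=d(2d+1)/2$.

\begin{claim}\label{cl:segments}
There is a constant $K_0$ such that almost surely, for all large $R$, we have $\rho\le(\log R)^3$ on $B_{R^2}$, and $\sum_{z\in I}\rho(z)^s\le K_0|I|$ for every axis-parallel segment $I\subseteq B_{R^2}$ with at least $R^\alpha$ vertices.
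\end{claim}

\begin{proof}
It suffices to treat integer $R$, with $B_{(R+1)^2}$ in place of $B_{R^2}$. Let $L=\lfloor(\log R)^3\rfloor$. By \eqref{eq:tail}, the probability that $\rho>L$ somewhere in this box is summable in $R$. Also by \eqref{eq:tail}, the variables $\xi_z=\rho(z)^s\mathbf 1\{\rho(z)\le L\}$ have means bounded by a constant, which we call $K_0-1$.

The variable $\xi_z$ is at most $L^s$ and depends only on $\omega_p$ in $B^z_{3L+1}$. So a segment $I$ splits into $6L+3$ arithmetic progressions, along each of which the $\xi_z$ are independent. Applying Hoeffding's inequality to each progression gives
\[
\PP\Big(\sum_{z\in I}\xi_z>K_0|I|\Big)\le(6L+3)\exp\big(-cR^\alpha/L^{2s+1}\big).
\]
The number of segments is polynomial in $R$, so Borel--Cantelli proves the claim.
\end{proof}

Take $R$ large and $x,r$ as in the lemma. Any $y\in B_r^x$ can be reached from $x$ by a lattice path contained in $d$ axis-parallel segments of $B_r^x$, each with $2r+1$ vertices. Since $s\ge d$, Claim \ref{cl:segments} and \eqref{eq:path} give $d_Y(x,y)\le d\,7^dK_0(2r+1)$. This proves \eqref{eq:dist}.

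For \eqref{eq:poincare} we absorb the random weights by H\"older's inequality, as is done for degenerate conductances in \cite{ADS}. Let $g(z)$ be the maximum of $|f(z)-f(z')|$ over the lattice neighbours $z'$ of $z$. By \eqref{eq:path} and Cauchy--Schwarz,
\[
\rho(z)^{-2d-1}g(z)^2\le7^d\rho(z)^{-d-1}\,\cE_{Y[B^z_{3\rho(z)}]}(f).
\]
For $z\in B_r^x$ we have $B^z_{3\rho(z)}\subseteq B^x_{2r}$, since $3(\log R)^3\le r$. If a vertex $u$ lies in $B^z_{3\rho(z)}$, then $\rho(z)\ge\max\{1,|z-u|/3\}$. As $\sum_{z\in\ZZ^d}\max\{1,|z|/3\}^{-d-1}<\infty$, summing over $z$ gives
\begin{equation}\label{eq:weighted}
\sum_{z\in B_r^x}\rho(z)^{-2d-1}g(z)^2\le C\,\cE_{Y[B^x_{2r}]}(f).
\end{equation}
Define $q\in[1,2)$ by $1/q=1/2+1/d$, and let $\|\cdot\|_q$ denote the norm for counting measure on $B_r^x$. The Sobolev--Poincar\'e inequality on a lattice cube states that $\min_a\|f-a\|_2\le C\|g\|_q$, with $C$ depending only on $d$. By H\"older's inequality,
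\[
\min_a\|f-a\|_2\le C\,\big\|\rho^{(2d+1)/2}\big\|_d\,\big\|\rho^{-(2d+1)/2}g\big\|_2 .
\]
Splitting $B_r^x$ into parallel segments and using Claim \ref{cl:segments}, we bound the first norm by $K_0^{1/d}(2r+1)$. The second is controlled by \eqref{eq:weighted}, and \eqref{eq:poincare} follows. \qed

\section{Sharpness of Theorem \ref{thm:main}}\label{sec:examples}

\subsection{The order $1/\eps$ is optimal}
Let $H$ be the $n\times n$ grid, with opposite corners $x$ and $y$. Form $G$ by identifying $y$ with the root of an infinite binary tree. Then $G$ has degrees at most $4$, and $R_G(x)=R_H(x\lr y)+1\to\infty$ as $n\to\infty$.

Let $S$ be as in Lemma \ref{lem:identity}, and let $\Pi(S)$ be the set of edges between its two components. For a given cut $\Pi$, adding a fixed edge of $\Pi$ maps the forests with $\Pi(S)=\Pi$ injectively to spanning trees. Hence
\[
\PP(\Pi(S)=\Pi)\le\tau(H)/\tau'(H)=1/R_H(x\lr y)\longrightarrow0 .
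\]
For fixed $k$, the number of possible cuts with at most $k$ edges is bounded in $n$, because the smaller side is a connected set of $O(k^2)$ vertices containing $x$ or $y$. So $|\Pi(S)|\to\infty$ in probability, and $S\cup\omega_\eps$ is connected with probability tending to $1$. Now $\cF'\cap H$ is a UST of $H$, and $\cF_\eps$ is dominated by $\omega_\eps$. For each fixed $\eps$, Lemma \ref{lem:identity} therefore gives
\[
\EE[R_{\cF'\cup\cF_\eps}(x)]\ge(1-o(1))\,R_G(x)/\eps\qquad\text{as }n\to\infty .
\]

\subsection{The degrees must be bounded}
Form a chain of complete graphs $H_1,H_2,\dots$, where $H_n$ has $2^n$ vertices and shares one vertex $v_n$ with $H_{n+1}$, the $v_n$ being distinct. The resistance across $H_n$ is $2^{1-n}$, so the chain is transient. The WUSF restricts to a UST on each $H_n$, and in particular it is connected. Let $N_n$ be the number of edges of $\cF\cup\cF'$ in $H_{n+1}$ at $v_n$. By symmetry $\EE N_n<4$, so $\liminf_n N_n<\infty$ almost surely by Fatou's lemma. These sets of edges are disjoint cutsets and $\sum_n1/N_n=\infty$. By the Nash-Williams criterion, $\cF\cup\cF'$ is recurrent.

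\subsection{The first forest cannot be arbitrary}
In the rooted binary tree, replace each edge of generation $n$ by a path of length $\lceil(3/2)^n\rceil$. The resulting tree has degrees at most $3$, and is transient because $\sum_n(3/4)^n<\infty$. Obtain $\Lambda$ by deleting, at every original vertex, the first edge of the path to its right child. Then $\Lambda$ is everywhere percolating.

Let $\eps<1/2$. Fix a vertex, and consider the part of its component in $\Lambda\cup\omega_\eps$ that lies below it. The number $Z_n$ of paths of generation $n$ in this part has expectation $O((1+\eps)^n)$, so almost surely $Z_n\le(3/2)^n$ for all large $n$. Each large generation $n$ supplies $\lceil(3/2)^n\rceil$ disjoint cutsets of size $Z_n$, so this part is recurrent by the Nash-Williams criterion. Every component has a topmost vertex. Hence all components of $\Lambda\cup\omega_\eps$, and therefore all components of $\Lambda\cup\cF_\eps$, are almost surely recurrent.

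\end{document}
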